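# Picture hangings beyond monotone formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A picture hanging is a word in the free group generated by the nails. The picture falls when deleting the removed nails makes the word trivial. Demaine, Demaine, Minsky, Mitchell, Rivest and Pătraşcu showed that monotone circuits of logarithmic depth give hangings of polynomial length. They asked whether the converse holds, and what changes if the rope may twist around itself.

We answer both questions. The converse is false: the largest monotone depth required by a hanging of length $L$ is $(\log L)^{2-o(1)}$. Twisting the rope around itself gives an exponential saving: every monotone circuit, of any depth, can be realized with quadratically many crossings.

## 1. Introduction

Let $w$ be a word in the free group on a finite set of *nails*. For a set $T$ of nails, write $w|_T$ for the group element obtained by keeping the nails in $T$ and setting the others to $1$. The *fall function* $f_w$ takes a set of removed nails and returns true if $w|_T=1$, where $T$ is the set of remaining nails. It is a monotone Boolean function. Throughout, monotone circuits consist of two-input AND and OR gates.

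### Previous results

Demaine et al. [3] proved that a monotone circuit of depth $d$ gives a word of length $2^{O(d)}$. Thus every function in monotone $\mathrm{NC}^1$ has a hanging of polynomial length.

Other work has concentrated on threshold functions. Gartside and Greenwood [4] proved that the OR of $n$ variables needs length $\Theta(n^2)$. Wästlund [14] obtained length $O(n^{7.004})$ for all thresholds, and Verhoeff [13] found shorter words for particular thresholds.

Two questions in [3] concern the power of the model itself.

* **Open Problem 3.** Does a short hanging imply a low-depth monotone circuit?
* **Open Problem 5.** How does the complexity change if the rope may twist around itself?

For the second question, Paterson realized OR with $O(n)$ crossings [3], a quadratic saving. To my knowledge, no superpolynomial separation was known for either question.

### New results

**Theorem 1.** For every $k\ge2$ there is an explicit word on $n=k^{\Theta(k)}$ nails, of length $n^{O(1)}$, whose fall function requires monotone depth at least $k(k-1)$.

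Let $\Delta(L)$ be the largest monotone depth of a nonconstant fall function of a word of length at most $L$. Then
$$
\Omega\!\left(\frac{\log^2L}{(\log\log L)^2}\right)\le \Delta(L)\le O(\log^2L).
$$

A monotone formula of size $S$ can be rebalanced to depth $O(\log S)$ [15]. So these words require monotone formulas of size $n^{(\log n)^{1-o(1)}}$. Polynomial-length hangings are strictly more powerful than monotone $\mathrm{NC}^1$.

For the second question, take the nails to be parallel coplanar lines in $\mathbb R^3$. A *rope* is a polygonal simple closed curve disjoint from them. It *falls* if it lies in a polyhedral ball disjoint from the remaining nails, so that it can be shrunk and pulled away. We count all crossings in a diagram in which the nails are parallel vertical lines.

**Theorem 2.** Given a monotone circuit with $n$ inputs and $s$ gates, one can construct in polynomial time a rope with $O((n+s)^2)$ crossings that falls exactly when the circuit accepts the set of removed nails. The rope is an unknot, and it is null-homotopic in the complement of the nails.

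**Corollary 3.** There are functions of $n$ variables realized by ropes with $n^{O(1)}$ crossings for which every word has length $2^{n^{\Omega(1)}}$.

*Proof.* Raz and McKenzie [10] gave functions with polynomial-size monotone circuits and monotone depth $n^{\Omega(1)}$. Apply Theorem 2 and the upper bound in Theorem 1. ∎

Sections 2–5 prove Theorem 1. Section 6 proves Theorem 2.

## 2. Preliminaries and the upper bound

Write $[a,b]=aba^{-1}b^{-1}$ and $[m]=\{1,\dots,m\}$. We use the following standard facts about free groups. Roots are unique. The centralizer $C$ of a nonidentity element is infinite cyclic. It is also malnormal: if $1\ne a\in C$ and $uau^{-1}\in C$, then $u\in C$.

By the theorem of Karchmer and Wigderson [6], the monotone depth of a nonconstant $f_w$ equals the deterministic communication complexity of this game:

> Alice has a set $T$ with $w|_T=1$. Bob has a set $T'$ with $w|_{T'}\ne1$. They must agree on a nail in $T'\setminus T$.

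The upper bound uses the standard balancing of context-free parse trees (compare [12]).

**Proposition 4.** $\Delta(L)=O(\log^2L)$.

*Proof.* Call an interval of $w$ *null* for a player if it is trivial after restriction to that player's set. An interval that is null for Alice has one of four forms:

* it is empty;
* it is a single removed letter;
* it is a concatenation of two nonempty null intervals;
* it is $aJa^{-1}$, where $a$ is a letter and $J$ is null.

This gives Alice a parse tree of $w$ with $O(L)$ nodes, each having at most two children. The root is not null for Bob.

It suffices to find a node that is not null for Bob although all its children are. Such a node must be a single letter, removed by Alice and kept by Bob.

Alice maintains a connected part of the tree whose top node is not null for Bob, and whose discarded children are all null for Bob. She picks an edge that splits this part into two constant fractions and sends the interval at its lower end, using $O(\log L)$ bits. If Bob says the interval is null, she keeps the upper part. Otherwise she keeps the lower part. After $O(\log L)$ rounds one node remains, and she announces it. ∎

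## 3. Marker words

We first construct words that become *equal* under prescribed removals of nails.

Let $\mathcal T$ be a tree with at least one edge, and let $\Sigma$ be an ordered alphabet of size $q$. Take one nail for each edge and each assignment of values in $\Sigma$ to its two ends. For an assignment $y:V(\mathcal T)\to\Sigma$, let $T_y$ be the set of nails agreeing with $y$. It has one nail on each edge.

A *pin* is a pair $(\alpha,a)\in V(\mathcal T)\times\Sigma$. For a set $T$ of nails and an edge $e$ at $\alpha$, let $T(e;\alpha,a)$ be the set of nails of $T$ on $e$ that give $\alpha$ the value $a$.

* The pin $(\alpha,a)$ is *dead* in $T$ if $T(e;\alpha,a)=\emptyset$ for some edge $e$ at $\alpha$.
* Pins $(\alpha,a)$ and $(\beta,b)$ at the two ends of an edge $e$ are *tied* in $T$ if $T(e;\alpha,a)=T(e;\beta,b)$.

Both properties persist when $T$ shrinks. In $T_y$, the pins $(\alpha,y(\alpha))$ are tied along every edge, and all other pins are dead.

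A *marker system* assigns a word $\gamma(\pi)$ to each pin $\pi$ so that, for all $T$ and $y$:

* **(M1)** If $\pi$ is dead in $T$, then $\gamma(\pi)|_T=1$.
* **(M2)** If $\pi,\pi'$ are tied in $T$, then $\gamma(\pi)|_T=\gamma(\pi')|_T$.
* **(M3)** The common value of the elements $\gamma(\alpha,y(\alpha))|_{T_y}$ is not $1$.

**Lemma 5.** Suppose $\mathcal T$ is rooted, has height at most $2^s$, and has at most two children at each vertex. Then it has a marker system whose words have length at most
$$q\,(8q^2)^{s+1}\,4^{2^s}.$$

*Proof.* For a single edge, let $\gamma(\alpha,a)$ be the product of the $q$ nails that give $\alpha$ the value $a$. This is a marker system. We build larger systems by gluing.

**The gluing construction.** Suppose $\mathcal T$ is the union of subtrees $\mathcal T_0,\dots,\mathcal T_r$, where $r\ge1$ and each subtree has an edge. Suppose $\mathcal T_1,\dots,\mathcal T_r$ are pairwise disjoint, and $\mathcal T_j$ meets $\mathcal T_0$ in a single vertex $\rho_j$. Given marker systems $\gamma_j$ of length at most $\ell$ on the pieces, we construct one of length at most $8q^2r^2\ell$ on $\mathcal T$.

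Let $E_r$ be the balanced iterated commutator of $r$ arguments. Thus $E_1(u)=u$, and $E_r$ is the commutator of the expressions for the two halves of the argument list. It has at most $2r^2$ letters [3, Theorem 1], and it is trivial if any argument is trivial.

For $c\in\Sigma$, put $\pi_{j,c}=(\rho_j,c)$. Let $C_{j,c}$ contain all nails except those giving $\rho_j$ a value other than $c$. For pins $\pi$ of $\mathcal T_0$ and $\pi'$ of $\mathcal T_j$, define
$$
B_{j,c}(\pi,\pi')=[\gamma_0(\pi),\gamma_j(\pi')]\big|_{C_{j,c}},
\qquad
U_j(\pi)=\prod_{c\in\Sigma}B_{j,c}(\pi,\pi_{j,c}).
$$
For a pin $\pi$ of $\mathcal T_0$, set
$$
\gamma(\pi)=E_r\big(U_1(\pi),\dots,U_r(\pi)\big). \tag{1}
$$
For a pin $\pi$ of $\mathcal T_i$ with $i\ge1$, set
$$
\gamma(\pi)=\prod_{c\in\Sigma}E_r\big(U_1(\pi_{i,c}),\dots,B_{i,c}(\pi_{i,c},\pi),\dots,U_r(\pi_{i,c})\big), \tag{2}
$$
where $B_{i,c}$ replaces only the $i$th argument. All these words have length at most $q\cdot2r^2\cdot4q\ell$.

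**The two definitions agree.** They overlap at the pins $\pi=\pi_{i,a}$. For $c\ne a$, this pin is dead in $C_{i,c}$, both within $\mathcal T_0$ and within $\mathcal T_i$. Hence $U_i(\pi)=B_{i,a}(\pi,\pi)$, and every factor of (2) with $c\neq a$ is trivial. So (1) and (2) give the same group element.

**(M1) and (M2).** Each condition concerns one edge, which lies in one piece $\mathcal T_i$. Use the formula belonging to that piece. It depends on $\pi$ only through restrictions of $\gamma_i(\pi)$ to fixed sets of nails, and it is trivial when all those restrictions are trivial. Since being dead or tied persists under restriction, both conditions are inherited from $\gamma_i$.

**(M3).** By (M2), it suffices to check one pin $\pi$ of $\mathcal T_0$ agreeing with $y$. Let $g_j\ne1$ be the element given by (M3) for $\mathcal T_j$. Then
$$\gamma(\pi)|_{T_y}=E_r([g_0,g_1],\dots,[g_0,g_r]).$$

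Suppose $u,v\ne1$, and some deletion of nails kills $u$ and fixes $v$. Then $[u,v]\ne1$, since otherwise a nonzero power of $v$ would be a power of $u$.

The $g_j$ use disjoint sets of nails, so this observation gives $[g_0,g_j]\ne1$. It then applies inductively at every node of $E_r$: delete the nails of the pieces $\mathcal T_j$, $j\ge1$, indexed by that node's left argument. This proves (M3).

**The recursion.** A tree of height one is a single edge or two glued edges, so length $8q^3$ suffices. For $s\ge1$, cut the tree at depth $2^{s-1}$, as in Savitch's halving argument. All pieces have height at most $2^{s-1}$, and at most $2^{2^{s-1}}$ lower pieces contain an edge. If there are any, gluing multiplies the length bound by at most $8q^2\,2^{2^s}$. The stated bound follows by induction. ∎

## 4. The hard word

Fix $k\ge2$ and put
$$
d=14+\lceil\log_2(k+1)\rceil,\qquad m=d\,2^{k+4},\qquad \Sigma=[m]\cup\{\bot\}.
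$$
We call the value $\bot$ *erased*.

### A search problem on a tree

For $r\ge0$, define a tree $\mathcal S_r$ with vertices $N_v$ and $P_v$ for every binary string $v$ of length at most $rd$. The root is $N_\epsilon$, where $\epsilon$ is the empty string. The only child of $N_v$ is $P_v$. If $|v|<rd$, the children of $P_v$ are $N_{v0}$ and $N_{v1}$.

Alice's input set $X_r$ consists of the assignments $x$ with value $0$ at the root, value $1$ at every leaf, and values in $[m]$ elsewhere.

Bob's input set $Y_r$ consists of the $\Sigma$-valued assignments $y$ such that:

* $N_\epsilon$ is erased and $P_\epsilon$ is not;
* for $v\ne\epsilon$, the vertex $N_v$ is erased if and only if $P_v$ is;
* every leaf has value $1$ or $\bot$.

Put $\delta(\alpha)=y(\alpha)-x(\alpha)$, with $\delta(\alpha)=0$ when $y(\alpha)=\bot$. Each edge carries a constraint:

| Edge | Constraint |
|---|---|
| $N_vP_v$ | $y(N_v)=x(N_v)\iff y(P_v)=x(P_v)$ |
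| $P_vN_{v0}$ | $\delta(N_{v0})=\min(\delta(P_v),0)$ |
| $P_vN_{v1}$ | $\delta(N_{v1})=\max(\delta(P_v),0)$ |

Since $0\notin\Sigma$, the constraint on the *root edge* $N_\epsilon P_\epsilon$ says that $y(P_\epsilon)\ne x(P_\epsilon)$. The other constraints push this disagreement down the tree, to the left or right according to its sign. At a leaf, $\delta=0$. So some edge is violated.

The game $\mathcal G_r$ is to find a violated edge.

### Encoding the game in a word

Take the nails and marker system of Section 3 for $\mathcal S_k$ and $\Sigma$. For a nonleaf vertex $\alpha$, put
$$\Gamma(\alpha)=\gamma(\alpha,1)\gamma(\alpha,2)\cdots\gamma(\alpha,m).$$
For a leaf, put $\Gamma(\alpha)=\gamma(\alpha,1)$. Define $W_v=\Gamma(P_v)$ if $|v|=kd$, and otherwise
$$
W_v=W_{v0}\;\Gamma(N_{v0})^{-1}\;\Gamma(P_v)\;\Gamma(N_{v1})^{-1}\;W_{v1}. \tag{3}
$$
Our word is $W=W_\epsilon$.

The tree $\mathcal S_k$ has $k^{\Theta(k)}$ vertices and height $2kd+1=O(k\log k)$, and $q=m+1=2^{O(k)}$. So there are $n=k^{\Theta(k)}$ nails. By Lemma 5, each marker has length $2^{O(k\log k)}$. Each marker occurs at most once in the expansion of (3). Therefore
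$$|W|\le k^{O(k)}=n^{O(1)}.$$

For $x\in X_k$, let $T^x$ be the set of nails whose two values, used as values of $y$, satisfy the constraint on their edge.

**Lemma 6.** We have $W|_{T^x}=1$ for all $x\in X_k$, and $W|_{T_y}\ne1$ for all $y\in Y_k$.

*Proof.* First restrict all words to $T^x$, and write $e_v=\gamma(P_v,x(P_v))$. For $v=\epsilon$ this pin is dead, so $e_\epsilon=1$. For other $v$ it is tied to $(N_v,x(N_v))$, whose marker therefore also equals $e_v$.

Fix $v$ with $|v|<kd$. For $t\ge1$, consider
$$(P_v,\ x(P_v)-t)\qquad\text{and}\qquad(N_{v0},\ x(N_{v0})-t).$$
If both values are in $[m]$, these pins are tied. If only one is in $[m]$, that pin is dead. Every pin at $N_{v0}$ with value above $x(N_{v0})$ is also dead. The symmetric statements hold for $N_{v1}$, with the order reversed.

Hence there are group elements $L_v,R_v$ such that
$$
\Gamma(P_v)=L_ve_vR_v,\qquad
\Gamma(N_{v0})=L_ve_{v0},\qquad
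\Gamma(N_{v1})=e_{v1}R_v.
$$
At a leaf, $W_v=e_v$. By induction, (3) gives
$$
W_v=e_{v0}(L_ve_{v0})^{-1}(L_ve_vR_v)(e_{v1}R_v)^{-1}e_{v1}=e_v.
$$
Thus $W=e_\epsilon=1$.

Now restrict to $T_y$, and let $g\ne1$ be the common value in (M3). Then $\Gamma(\alpha)=1$ if $\alpha$ is erased, and $\Gamma(\alpha)=g$ otherwise. In $W$, each $\Gamma(P_v)$ occurs once with exponent $1$, and each $\Gamma(N_v)$ with $v\ne\epsilon$ occurs once with exponent $-1$. The exponents cancel in pairs except at $P_\epsilon$. So $W=g\ne1$. ∎

A nail in $T_y\setminus T^x$ identifies a violated edge. Therefore the monotone depth of $f_W$ is at least the deterministic communication complexity of $\mathcal G_k$.

## 5. The communication lower bound

We show that $k$ bits of communication gain at most $d$ levels of the binary tree. The plan of shrinking the game while restoring the density of a rectangle follows [5, 6]. The conditioning in Step 1 below is the direct-sum technique of Bar-Yossef, Jayram, Kumar and Sivakumar [1].

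Define a distribution $\mu_r$ on $X_r\times Y_r$ as follows. Choose $x$ uniformly. Independently, mark each string whose length is a positive multiple of $d$ with probability $1/2$. Obtain $y$ from $x$ by erasing $N_\epsilon$ and, for each marked $v$, the whole subtree rooted at $N_v$. On the support of $\mu_r$, **only the root edge is violated**.

A *rectangle* is a product of a subset of $X_r$ and a subset of $Y_r$. Let $C_r$ be the least cost of a deterministic protocol that solves $\mathcal G_r$ on every pair in some rectangle of $\mu_r$-measure at least $1/2$. Correctness is required on the whole rectangle, including pairs outside the support of $\mu_r$.

**Lemma 7.** $C_r\ge1$ for $r\ge1$.

*Proof.* Since $1/m<1/2$, such a rectangle contains support points $(x,y)$ and $(x',y')$ with $x(P_\epsilon)\ne x'(P_\epsilon)$. The root edge is the only correct answer for $(x,y)$, and it is incorrect for $(x,y')$. ∎

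**Lemma 8.** $C_{r-1}\le\max(C_r-k,0)$ for $r\ge2$.

*Proof.* Run an optimal protocol for $k$ bits, or until it stops. One of the resulting rectangles $R$ has $\mu_r(R)\ge2^{-k-1}$. The remaining protocol solves the game on $R$ at cost at most $\max(C_r-k,0)$. We will use it to solve $\mathcal G_{r-1}$ on a rectangle of measure at least $1/2$.

The *top* of $\mathcal S_r$ consists of the $P_v$ with $|v|<d$ and the $N_v$ with $1\le|v|\le d$. Let $z$ be the restriction of $x$ to the top.

For each $j\in\{0,1\}^d$, the subtree rooted at $N_j$ is a copy of $\mathcal S_{r-1}$. Ignoring the values at $N_j$, the inputs on this copy define
$$Z_j=(A_j,B_j)\in X_{r-1}\times(Y_{r-1}\cup\{*\}),$$
where $*$ means that the entire copy is erased.

Under $\mu_r$, the vector $z$ and the $Z_j$ are independent, and $z$ is uniform. Each $Z_j$ has law
$$\lambda=\tfrac12\mu_{r-1}+\tfrac12(u\otimes 1_*),$$
where $u$ is uniform on $X_{r-1}$ and $1_*$ is the point mass at $*$.

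For each $j$, toss an independent fair coin. Let $\sigma_j$ record the coin together with $A_j$ on heads, or $B_j$ on tails. Write $\mathbb P$ for the resulting joint law, and $\mathbb Q$ for $\mathbb P$ conditioned on $R$.

**Step 1: choose a subtree about which $R$ says little.**

With natural logarithms, the relative entropy satisfies
$$D(\mathbb Q\|\mathbb P)=\ln(1/\mu_r(R))\le k+1.$$
Given $(z,\sigma)$, the $Z_j$ are independent under $\mathbb P$. The chain rule, and superadditivity of relative entropy with respect to a product law, give
$$
\sum_j\mathbb E_{\mathbb Q}\,
D\big(\mathbb Q(Z_j\mid z,\sigma)\,\big\|\,\mathbb P(Z_j\mid\sigma_j)\big)\le k+1.
$$
Fix an index $i$ whose term is at most $(k+1)2^{-d}\le2^{-14}$. By the inequalities of Pinsker and Jensen, the expected $\ell_1$-distance between the two laws in this term is at most $\sqrt{2^{-13}}<1/80$.

Let $\omega=(z,(\sigma_j)_{j\ne i})$. For $\omega$ of positive $\mathbb Q$-probability, let $\nu=\nu_\omega$ be the $\mathbb Q$-law of $Z_i$ given $\omega$, with marginals $\nu_1,\nu_2$. Put
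$$
\nu'(a,b)=\nu_1(a)\lambda(b\mid a),\qquad
\nu''(a,b)=\nu_2(b)\lambda(a\mid b),
$$
$$
\eta(\omega)=\|\nu-\nu'\|_1+\|\nu-\nu''\|_1.
$$
The event $R$ does not involve the coins. So under $\mathbb Q$, the $i$th coin is fair and independent of $(\omega,Z_i)$. The expected distance above therefore equals $\frac12\mathbb E_{\mathbb Q}\eta$.

Call $\omega$ *good* if it has positive $\mathbb Q$-probability and $\eta(\omega)\le1/20$. By Markov's inequality,
$$
\mathbb Q(\text{good})\ge\tfrac12,
\qquad\text{and hence}\qquad
\mathbb P(\text{good})\ge2^{-k-2}. \tag{4}
$$

**Step 2: good values leave most inputs available.**

Compare $\nu'$ and $\nu''$ on the pairs with $b=*$. This gives
$$\big\|\tfrac12\nu_1-\nu_2(*)\,u\big\|_1\le\eta.$$
Comparing total masses gives $|\frac12-\nu_2(*)|\le\eta$, and therefore $\|\nu_1-u\|_1\le4\eta$. Since $\|\nu'-\lambda\|_1=\|\nu_1-u\|_1$, every good $\omega$ satisfies
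$$\|\nu-\lambda\|_1\le5\eta\le\tfrac14.$$
The complement of the support of $\nu$ thus has $\lambda$-measure at most $1/8$. As $\lambda\ge\frac12\mu_{r-1}$, we get
$$
\mu_{r-1}(\operatorname{supp}\nu_\omega)\ge\tfrac34. \tag{5}
$$

**Step 3: push the disagreement into subtree $i$.**

Under $\mathbb P$, the vector $z$ is uniform and independent of $\sigma$. By (4), we can fix $(\sigma_j)_{j\ne i}$ so that at least a $2^{-k-2}$ fraction of all $z$ make $\omega$ good.

Define an integer vector $h$ on the top. For each step from $v$ to $vb$ along the binary path from $\epsilon$ to $i$, set
$$
h(P_v)=h(N_{vb})=\begin{cases}-1,&b=0,\\+1,&b=1.\end{cases}
$$
All other entries are zero, so $h$ has $2d$ nonzero entries.

Partition the cube of possible $z$ into lines in direction $h$. The first point of each line has one of these $2d$ coordinates at a specified boundary value. So the number of lines is at most $2d/m=2^{-k-3}$ times the number of points.

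Some line therefore contains two good points $z$ and $z'=z+th$, with $t\ge1$. Call the corresponding good values $\omega$ and $\omega'$.

Let $\mathcal A$ be the set of first coordinates in $\operatorname{supp}\nu_\omega$. Let $\mathcal B$ be the set of second coordinates in $\operatorname{supp}\nu_{\omega'}$, excluding $*$. By (5) and a union bound,
$$\mu_{r-1}(\mathcal A\times\mathcal B)\ge\tfrac12.$$

For $a\in\mathcal A$, choose an outcome of $\mathbb Q$ consistent with $\omega$ and $A_i=a$, and let $x^a$ be Alice's input in it. For $b\in\mathcal B$, choose an outcome consistent with $\omega'$ and $B_i=b$, and let $y^b$ be Bob's input in it. Since $R$ is a rectangle, $(x^a,y^b)\in R$.

We now determine which edges this pair violates.

* *The root edge and the edges within the top.* On the top, $\delta=th$. This includes any erased $N_j$, because then $j\ne i$ and $h(N_j)=0$. By the definition of $h$, all these constraints hold.
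* *The edge $N_jP_j$ and the edges below it, for $j\ne i$.* The two chosen outcomes have the same $\sigma_j$, so they agree in $A_j$ or in $B_j$. The mixed pair on this copy therefore occurs in one of the two outcomes, and lies in the support of $\lambda$. So the edges below $P_j$ are satisfied. Also $z(N_j)=z'(N_j)$. Thus $N_j$ and $P_j$ are either both erased or both equal to Alice's values, and $N_jP_j$ is satisfied.
* *The edge $N_iP_i$ and the edges below it.* The players disagree at $N_i$. So $N_iP_i$ is violated exactly when they agree at $P_i$, which is exactly when $(a,b)$ violates the root edge of $\mathcal G_{r-1}$. The constraints below $P_i$ are those of $(a,b)$.

The violated edges of $(x^a,y^b)$ are therefore exactly the copies of the violated edges of $(a,b)$. Alice can compute $x^a$ and Bob can compute $y^b$ without communicating. The protocol on $R$ then solves $\mathcal G_{r-1}$ on $\mathcal A\times\mathcal B$. ∎

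**Proof of Theorem 1.** Lemmas 7 and 8 give $C_r\ge C_{r-1}+k$ for $r\ge2$. Hence $C_k\ge k(k-1)$. By Section 4, this is a lower bound on the monotone depth of $f_W$, and $|W|\le k^{O(k)}$.

For large $L$, we can choose $k=\Theta(\log L/\log\log L)$ with $|W|\le L$. This gives the lower bound on $\Delta(L)$. The upper bound is Proposition 4. ∎

## 6. Ropes simulate monotone circuits

The rope will compute the circuit, twist the output, and undo the computation. Computing with braided group labels goes back to Ogburn and Preskill [9]; see also [7]. Undoing the computation is Bennett's device [2].

Besides Dehn's lemma and the surgery description of twisting [11], we use two published theorems.

* **Lyndon [8].** If $u^2v^2=w^2$ in a free group, then $u,v,w$ commute pairwise.
* **Wu [16].** Let $M$ be a compact, connected, orientable, irreducible 3-manifold with a torus boundary component. If two Dehn fillings of that component are reducible, then their slopes have intersection number at most $2$.

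### 6.1 The shape of the rope

Draw the $n$ nails vertically, with $2t$ rope strands to their right, where $t=n+3s$. At the bottom, join the rope strands by cups $(1,2),(3,4),\dots,(2t-1,2t)$. At the top, join them by caps $(2,3),\dots,(2t-2,2t-1)$ and an outer cap $(1,2t)$. The result is one planar circle beside the nails.

We will construct a braid $U$ on these $n+2t$ strands in which no two nails cross. Its diagram can therefore be drawn with the nails straight. At the top of $U$, two adjacent strands from the same cup will represent the output.

Reading upward, insert $U$ and then $U^{-1}$ between the cups and the caps. Call the resulting rope $K_0$. Cancelling the braids shows that $K_0$ is an unknot and falls even with every nail present.

Let $K$ be obtained from $K_0$ by inserting three full twists of the output strands between $U$ and $U^{-1}$. This will be the rope of Theorem 2.

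### 6.2 Labels and fluxes

Fix a set of removed nails. Let $G$ be the fundamental group of the complement of $K_0$ and the remaining nails. Let $G^-$ be the fundamental group of the part of this complement at or below the top of $U$.

Label each strand, at each level of $U$, by the loop that comes from the viewer and passes behind that strand from left to right. We can read these labels in $G^-$ or in $G$. A removed nail has label $1$, and each cup starts with labels of the form $(p,p^{-1})$.

At the top of $U^{-1}$, the labels in $G$ have returned to their starting values. The caps identify the labels of the different cups. Thus $G$ is free on the remaining nails and one further generator $p$, and **in $G$ every cup starts with the same labels $(p,p^{-1})$**.

Let $\chi:G\to\mathbb Z$ be the exponent sum of $p$. The centralizer of any nonzero power of $p$ is $\langle p\rangle$. So in $G$,
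$$
\text{if }g\text{ commutes with a nonzero power of }p,\text{ then }g=p^{\chi(g)}. \tag{6}
$$

The *flux* of a block of consecutive strands is the product of their labels. When adjacent blocks with fluxes $(a,b)$ cross, the new fluxes are $(aba^{-1},a)$ or $(b,b^{-1}ab)$, according to which block passes in front. Labels in the front block do not change. These Wirtinger rules have two consequences.

* A full twist of the two blocks conjugates both fluxes by $ab$, sending each flux $g$ to $(ab)g(ab)^{-1}$.
* A block of flux $1$ can pass in front of other strands without changing any label.

We keep unused cup pairs at the far right. When we need a *fresh pair*, we bring one into position in front of the other strands. It arrives with its original labels.

Once used, a pair becomes a *wire*, and from then on it moves only as a block. Later operations therefore only conjugate its flux. In $G$, the flux of every wire has $\chi=0$.

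### 6.3 The gates

**Lemma 9.** There is a braid $U$, depending only on the circuit and having $O((n+s)^2)$ crossings, with a wire for each input and gate. For every set of removed nails:

* **(a)** if that input or gate is true, its flux is $1$ in $G^-$;
* **(b)** if it is false, its flux is not $1$ in $G$.

*Proof.* Process the circuit in topological order. We may assume the two inputs of each gate are distinct. Before each operation, move the required wires next to each other, and let $a,b$ be their fluxes at that point.

**AND.** Insert a fresh pair to obtain the order $a,p,p^{-1},b$. Make two full twists of the first two blocks, and two full twists of the last two. With $u=ap$ and $v=p^{-1}b$, the new wire has flux
$$u^2pu^{-2}\cdot v^2p^{-1}v^{-2}.$$
If $a=b=1$, this is trivial in either group.

Conversely, suppose it is trivial in $G$. Then $v^{-2}u^2$ commutes with $p$, so (6) gives
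$$(v^{-1})^2u^2=(p^2)^2.$$
By Lyndon's theorem and (6), $u=p$ and $v=p^{-1}$. Thus $a=b=1$.

**Inputs.** Apply the same operation with a nail as the block $a$, and with an empty block $b$. Then move the new wire to the right of all the nails. The label of a nail has $\chi=0$, and it is trivial exactly when the nail is removed. So (a) and (b) hold.

**OR.** Arrange the wires in the order $b,a$. For $j\in\{1,2\}$, define *test $j$* as follows. Insert a fresh pair immediately to the right of $a$, and then make:

1. $j$ full twists of the wire $a$ with the left fresh strand;
2. one full twist of the wires $b$ and $a$;
3. $j$ inverse full twists of the wire $a$ with the left fresh strand.

Put $u=ap$. Step 1 produces $a_1=u^jau^{-j}$ and $p_1=u^jpu^{-j}$, with $a_1p_1=u$. Step 2 replaces $a_1$ by $a_2=ba_1b^{-1}$. With $v=a_2p_1$, the final flux of the new wire is
$$[v^{-j}u^j,\ p].$$

If $b$ commutes with $a_1$, then $v=u$. In that case the new flux is trivial, and the two old wires again have fluxes exactly $b$ and $a$. This holds in either group.

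Conversely, suppose the new flux is trivial in $G$. Since $\chi(u)=\chi(v)=1$, (6) gives $v^j=u^j$. Uniqueness of roots gives $v=u$. So $b$ commutes with $a_1$.

To compute OR, run test 1, then test 2, and apply the AND operation to the two new wires. If $a=1$ or $b=1$, the resulting flux is trivial in either group.

Suppose instead that $a,b\ne1$ in $G$, and that both tests give trivial flux. The first test restores $a$ and $b$, and both fresh pairs have the same labels in $G$. Hence the centralizer of $b$ contains both $uau^{-1}$ and $u^2au^{-2}$, for the same $u=ap$. By malnormality, it contains $u$. This centralizer is cyclic, so $u$ commutes with $uau^{-1}$, and hence with $a$. Therefore $p=a^{-1}u$ commutes with $a$. By (6), $a=1$, a contradiction.

So at least one test gives nontrivial flux in $G$, and the final AND does too.

Properties (a) and (b) follow by induction. We use at most $n+3s$ fresh pairs. Each input or gate needs $O(1)$ local crossings and $O(n+s)$ crossings to move blocks into position. ∎

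### 6.4 Proof of Theorem 2

In the level plane at the top of $U$, take a small disc $D$ meeting only the two output strands. Its boundary $c$ represents the output flux, up to conjugacy and orientation.

**If the circuit accepts, then $K$ falls.**

By Lemma 9(a), $c$ is null-homotopic in the part of the complement below the level plane. By Dehn's lemma, it bounds a properly embedded disc $D'$ there.

The sphere $D\cup D'$ bounds a ball in $\mathbb R^3$. The remaining nails are unbounded and miss this sphere, so they miss the ball. The rope meets the sphere only at the two points of $D$.

Rotating the ball three times undoes the inserted twists. Thus $K$ is isotopic to $K_0$ in the complement of the remaining nails, and $K$ falls.

**If $K$ falls, then the circuit accepts.**

Both $K$ and $K_0$ lie in balls disjoint from the remaining nails. Let $H$ be a large solid cylinder with thin open tubes around those nails deleted, chosen so that its interior contains both balls and $D$. Then $H$ is a handlebody, so it is irreducible.

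Let $M$ be the exterior of $K_0\cup c$ in $H$. Filling the torus around $c$ along its meridian gives the exterior of $K_0$ in $H$. Filling it along the appropriate slope $\pm1/3$ gives the exterior of $K$ in $H$, because this surgery performs three full twists along $D$.

Both fillings are reducible: in each, a sphere separates the rope from $\partial H$. The two slopes have intersection number $3$. By Wu's theorem, $M$ is reducible.

A reducing sphere of $M$ bounds a ball $B$ in $H$, and $B$ must contain $c$, or $K_0$, or both. In each case $c$ is trivial in $G$.

* If $B$ contains only $c$, contract $c$ inside $B$.
* If $B$ contains only $K_0$, note that $c$ bounds $D$ in $H$. Deleting an interior ball does not change the fundamental group, so $c$ contracts in $H\setminus B$.
* If $B$ contains both, then $\pi_1(B\setminus K_0)\cong\mathbb Z$, because $K_0$ is an unknot. The class of $c$ is its linking number with $K_0$. This is zero, since the two output strands come from one cup and are oppositely oriented.

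By Lemma 9(b), the circuit accepts.

Finally, the circuit accepts when all nails are removed. So $K$ is isotopic to $K_0$ in $\mathbb R^3$ and is an unknot. It differs from $K_0$ only by passing the rope through itself, so it is null-homotopic in the complement of all the nails. The crossing bound and the running time follow from the construction in Lemma 9. ∎

## 7. Remaining questions

The bounds in Theorem 1 determine the exponent of $\log L$ but differ by a factor $(\log\log L)^2$. I do not know whether $\Delta(L)=\Theta(\log^2L)$. I also do not know whether Theorem 2 has a converse, that is, whether every rope with polynomially many crossings has a fall function with polynomial-size monotone circuits.

## References

1. Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *J. Comput. System Sci.* 68 (2004).
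2. C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Develop.* 17 (1973).
3. E. D. Demaine, M. L. Demaine, Y. N. Minsky, J. S. B. Mitchell, R. L. Rivest, M. Pătraşcu. Picture-hanging puzzles. *Theory Comput. Syst.* 54 (2014), 531–550. arXiv:1203.3602.
4. P. Gartside, S. Greenwood. Brunnian links. *Fund. Math.* 193 (2007).
5. M. Grigni, M. Sipser. Monotone separation of logarithmic space from logarithmic depth. *J. Comput. System Sci.* 50 (1995).
6. M. Karchmer, A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. *SIAM J. Discrete Math.* 3 (1990).
7. H. Krovi, A. Russell. Quantum Fourier transforms and the complexity of link invariants for quantum doubles of finite groups. arXiv:1210.1550.
8. R. C. Lyndon. The equation $a^2b^2=c^2$ in free groups. *Michigan Math. J.* 6 (1959).
9. R. W. Ogburn, J. Preskill. Topological quantum computation. *Lecture Notes in Comput. Sci.* 1509 (1999).
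10. R. Raz, P. McKenzie. Separation of the monotone NC hierarchy. *Combinatorica* 19 (1999).
11. D. Rolfsen. *Knots and Links.* Publish or Perish, 1976.
12. W. L. Ruzzo. Tree-size bounded alternation. *J. Comput. System Sci.* 21 (1980).
13. T. Verhoeff. The $k$-out-of-$n$ picture-hanging puzzle: shorter solutions for small $k$ and $n-k$. arXiv:2605.27617 (2026).
14. J. Wästlund. Faulty picture-hanging improved. arXiv:2102.00984 (2021).
15. I. Wegener. Relating monotone formula size and monotone depth of Boolean functions. *Inform. Process. Lett.* 16 (1983).
16. Y.-Q. Wu. The reducibility of surgered 3-manifolds. *Topology Appl.* 43 (1992), 213–218.
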